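\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Nb}{N_{[\,]}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}

\title{Bracketing numbers of convex functions on polytopes\\ by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Doss and of Gao and Wellner that bounded convex functions on a $d$-dimensional polytope have bracketing entropy $O(\epsilon^{-d/2})$ in $L_p$, $1\le p<\infty$. Earlier proofs handle the unbounded slopes near the boundary by cutting the domain into pieces of many scales and balancing the errors made on the pieces. We use instead one explicit formula, which turns a bounded convex function on a simplex into a Lipschitz convex function on a cube. Bronshtein's classical bound then applies directly, at a single accuracy. A short proof of that bound is included, so the argument is self-contained.
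\end{abstract}

\section{Introduction and Motivation}
\label{sec:intro}

Entropy numbers, in the sense of Kolmogorov and Tikhomirov \cite{KT}, measure how many approximants are needed to describe a class of functions to a given accuracy. In statistics one often needs the approximants to enclose the function from both sides. Bounds for this bracketing form of entropy lead to rates of convergence for least squares and maximum likelihood estimators \cite{vdVW}, including those defined by convexity constraints \cite{KGGS}.

For functions $l\le u$ on a set $D\subset\RR^d$, the \emph{bracket} $[l,u]$ consists of all $f$ with $l\le f\le u$ at every point of $D$. Its \emph{size} is $L_p(u-l)$, where $L_p(g):=(\int_D|g|^p\,dx)^{1/p}$; we also write $L_\infty(g):=\sup|g|$. The \emph{bracketing number} $\Nb(\epsilon,\mathcal F,L_p)$ is the least number of brackets of size at most $\epsilon$ whose union contains $\mathcal F$. For convex $D$, let $\cC(D,B)$ be the class of convex functions $f\colon D\to[-B,B]$. These functions need not be continuous at the boundary. Our subject is the bound
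\begin{equation}
\label{eq:goal}
\log\Nb(\epsilon,\cC(D,B),L_p)\lesssim\epsilon^{-d/2}
\qquad\text{for $D$ a polytope and } 1\le p<\infty .
\end{equation}

Bronshtein \cite{Bronshtein} obtained the order $\epsilon^{-d/2}$, even in $L_\infty$, under an additional uniform Lipschitz constraint. The difficulty in \eqref{eq:goal} is to remove that constraint. For metric entropy, Dryanov \cite{Dryanov} did this on an interval. Guntuboyina and Sen \cite{GS} did it on a cube, by induction on the coordinates, using strips of rapidly decreasing width; see also the partitioning method of \cite{Guntuboyina}. The bound \eqref{eq:goal} itself is due independently to Doss \cite[Theorem~3.5 and Corollary~3.7]{Doss} and to Gao and Wellner \cite[Theorem~1.1]{GW}, and these are the works closest to ours. Doss divides $D$ into cells according to the distances to the facets, and controls the widths, volumes and Lipschitz constants of the cells in adapted bases. Gao and Wellner pare off a boundary layer, cut it into smaller polytopes, rescale these and iterate. In all of these proofs the number of pieces grows as $\epsilon\to0$, and the permitted error must be distributed among the scales so that the entropies can be summed.

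The proof given here needs no such decomposition. Its idea is visible in one variable. A bounded convex function $f$ on $[0,1]$ has slope $O(1/x)$ near $0$. After the substitution $x=y^m$ its slope is $O(m/y)$, and its second derivative is bounded below by a multiple of $-m^2/y^2$. The orders of these singularities do not depend on $m$, and multiplying by $y^2$ removes both. The product is therefore Lipschitz, and it becomes convex when a fixed quadratic is added. Undoing the multiplication enlarges a uniform error by the factor $y^{-2}=x^{-2/m}$, which lies in $L_p$ once $m>2p$. To carry this out on a simplex we work with $1/(2-f)$ in place of $f$. The verification then reduces to differentiating one explicit function twice.

The result, Theorem~\ref{thm:main}, covers all polytopes, all $1\le p<\infty$ and all $\epsilon>0$. Its constant is linear in the number of simplices in a triangulation, as in \cite{GW}, and is polynomial in $p$. The reduction to simplices appears in both \cite{Doss} and \cite{GW}. Adding a quadratic to a semiconvex function in order to apply Bronshtein's bound is a familiar device, used for instance in optimal transport \cite{HSM}. The power substitution is a continuous counterpart of the graded meshes of \cite{Dryanov,GS}. What is new, as far as we know, is the transform \eqref{eq:T} and its use in place of the multiscale argument.

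Section~\ref{sec:lip} states Bronshtein's bound. Section~\ref{sec:main} defines the transform and proves \eqref{eq:goal}, apart from the differentiation, which is done in Section~\ref{sec:phi}. The Appendix proves Bronshtein's bound and is followed by an index of notation.

\section{Covering with a Lipschitz Constraint}
\label{sec:lip}

Let $Q:=[0,1]^d$. Let $\cL$ be the class of convex functions $g\colon Q\to[0,1]$ such that $|g(y)-g(z)|\le\sum_{i=1}^d|y_i-z_i|$ for all $y,z\in Q$. The pointwise supremum of any nonempty subset of $\cL$ again belongs to $\cL$.

\begin{theorem}[Bronshtein {\cite[Theorem~6]{Bronshtein}}]
\label{thm:bronshtein}
There is a constant $c_d$ such that, for every $\eta>0$, the class $\cL$ can be partitioned into at most $\exp(c_d\,\eta^{-d/2})$ sets, each of $L_\infty$ diameter at most $\eta$.
\end{theorem}

The proofs in \cite{GS,Doss,GW} also start from Bronshtein's work. A proof of Theorem~\ref{thm:bronshtein} is given in the Appendix.

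\section{Bracketing with No Lipschitz Constraint}
\label{sec:main}

\subsection{Notation and Definitions}

Fix a real number $m\ge2$ and put $M:=2dm^2$. Let $\Delta\subset\RR^d$ be a $d$-simplex with vertices $v_0,\dots,v_d$ and barycentric coordinates $\lambda_0,\dots,\lambda_d$. On the interior of $\Delta$ define
\[
W(x):=\prod_{i=0}^d\lambda_i(x)^{-2/m}.
\]
For $y\in Q$ let
\[
w(y):=\prod_{i=1}^d y_i^2,\qquad
s(y):=1+\sum_{i=1}^d y_i^m,\qquad
X(y):=\frac{v_0+\sum_{i=1}^d y_i^m v_i}{s(y)}\in\Delta .
\]
The map $X$ sends $(0,1]^d$ onto the set of interior points of $\Delta$ at which $\lambda_0$ is a largest coordinate. Its inverse there is $y_i=(\lambda_i/\lambda_0)^{1/m}$. Writing $\|\cdot\|$ for the Euclidean norm, we define the transform of $f\in\cC(\Delta,1)$ by
\begin{equation}
\label{eq:T}
Tf(y):=\frac1M\left(\frac{w(y)}{s(y)\,\bigl(2-f(X(y))\bigr)}+\frac{m^2}{2}\|y\|^2\right),
\qquad y\in Q .
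\end{equation}

\subsection{Main Results}

The following proposition says that $Tf$ is convex and Lipschitz, and that $f$ can be recovered from it with a loss of order $W$.

\begin{proposition}
\label{prop:T}
Let $f,g\in\cC(\Delta,1)$.
\begin{enumerate}
\item[A.] The function $Tf$ belongs to $\cL$.
\item[B.] If $x$ is interior to $\Delta$ and $\lambda_0(x)=\max_i\lambda_i(x)$, then
\[
|f(x)-g(x)|\le 9(d+1)M\,W(x)\,L_\infty(Tf-Tg).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a$ be an affine function with $a\le f$ on $\Delta$, and put $c_i:=2-a(v_i)\ge1$ for $0\le i\le d$. Then $s(y)\bigl(2-a(X(y))\bigr)=c_0+\sum_{i=1}^dc_iy_i^m$. So replacing $f$ by $a$ in \eqref{eq:T} gives
\[
Ta(y)=\frac1M\left(\phi_c(y)+\frac{m^2}{2}\|y\|^2\right),
\qquad\text{where}\quad
\phi_c(y):=\frac{w(y)}{c_0+\sum_{i=1}^dc_iy_i^m}.
\]
Lemma~\ref{lem:phi} below shows, by direct differentiation, that $Ta\in\cL$.

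Since $a\le f\le1$, we have $Ta\le Tf$. At any given $y\in Q$, equality holds for some $a$. Indeed, if $y\in(0,1]^d$, then $X(y)$ is interior to $\Delta$, and we take $a$ to support $f$ there. Otherwise $w(y)=0$, and any $a$ will do. Hence $Tf=\sup_aTa\in\cL$, which is part A.

For part B, write $x=X(y)$ with $y\in(0,1]^d$. By \eqref{eq:T},
\[
|f(x)-g(x)|=\bigl(2-f(x)\bigr)\bigl(2-g(x)\bigr)\,\frac{M\,s(y)}{w(y)}\,|Tf(y)-Tg(y)| .
\]
The first two factors are at most $3$ each, and $s(y)\le d+1$. Finally $y_i^m=\lambda_i(x)/\lambda_0(x)\ge\lambda_i(x)$, so $1/w(y)\le W(x)$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $d\ge1$, and let $D\subset\RR^d$ be a convex polytope that is the union of $n$ simplices of dimension $d$ with disjoint interiors. Let $1\le p<\infty$ and $B>0$. Then, for every $\epsilon>0$,
\[
\log\Nb(\epsilon,\cC(D,B),L_p)\le C_d\,n\,p^d\,\epsilon^{-d/2}\bigl(B\Vol_d(D)^{1/p}\bigr)^{d/2},
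\]
where $C_d$ depends only on $d$.
\end{theorem}

\begin{proof}
Dividing functions and brackets by $B$, we may assume $B=1$. Take $m:=4p$, so that $M=32dp^2$. Define $W$ as above on the interior of each of the $n$ simplices, and let $W:=\infty$ on the rest of $D$, which is a null set. On each simplex $\Delta$, Dirichlet's integral gives
\[
\int_\Delta W^p\,dx=\int_\Delta\prod_{i=0}^d\lambda_i^{-1/2}\,dx=\kappa_d\Vol_d(\Delta),
\qquad \kappa_d:=\frac{d!\,\pi^{(d+1)/2}}{\Gamma((d+1)/2)}\ge1 .
\]
Thus $L_p(W)\le\kappa_d\Vol_d(D)^{1/p}$.

Choosing one of the simplices, and one of its vertices to be $v_0$, gives a map $T\colon\cC(D,1)\to\cL$, by Proposition~\ref{prop:T}A. There are $(d+1)n$ such choices. Fix $\eta>0$ and a partition of $\cL$ as in Theorem~\ref{thm:bronshtein}. Call $f,g\in\cC(D,1)$ equivalent if $Tf$ and $Tg$ lie in the same set of the partition for each of these maps. The number of equivalence classes is at most
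\begin{equation}
\label{eq:count}
\exp\bigl((d+1)\,n\,c_d\,\eta^{-d/2}\bigr).
\end{equation}

At each point of a simplex some barycentric coordinate is largest. So, by Proposition~\ref{prop:T}B, equivalent functions satisfy $|f-g|\le\tau W$ on all of $D$, where $\tau:=9(d+1)M\eta$. The class of $g$ is therefore contained in the single bracket
\[
\bigl[\max(g-\tau W,-1),\ \min(g+\tau W,1)\bigr],
\]
whose size is at most $2\tau\kappa_d\Vol_d(D)^{1/p}$. This equals $\epsilon$ when
\[
\eta=\frac{\epsilon}{576\,d(d+1)\,\kappa_d\,p^2\Vol_d(D)^{1/p}} .
\]
Substituting this value in \eqref{eq:count} proves the theorem.
\end{proof}

We now recover the statement in \cite{Doss}, for simple and non-simple polytopes alike.

\begin{corollary}
\label{cor:box}
Fix $1\le p<\infty$ and a convex polytope $D\subseteq\prod_{i=1}^d[a_i,b_i]$. There is a constant $S$, depending only on $d$, $D$ and the fixed exponent $p$, such that for all $B,\epsilon>0$,
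\[
\log\Nb(\epsilon,\cC(D,B),L_p)\le S\,\epsilon^{-d/2}\Bigl(B\prod_{i=1}^d(b_i-a_i)^{1/p}\Bigr)^{d/2}.
\]
\end{corollary}

\begin{proof}
If $D$ has empty interior, the bracket $[-B,B]$ has size $0$. Otherwise triangulate $D$ into $n$ simplices, take $S:=C_d\,n\,p^d$, and use $\Vol_d(D)\le\prod_i(b_i-a_i)$.
\end{proof}

\begin{remark}
The constant in the proof in \cite{Doss} also depends on $p$, and this cannot be avoided. As noted in \cite{GS}, the continuous convex functions $\max(0,1-2^jx_1)$, $j\ge1$, are at mutual $L_\infty$ distance at least $1/2$ on $Q$. Any finite number of them are thus at mutual $L_p$ distance greater than $1/4$ when $p$ is large. Hence $\Nb(1/4,\cC(Q,1),L_p)\to\infty$ as $p\to\infty$. We do not claim that the factor $p^d$ is optimal.
\end{remark}

\section{Properties of $\phi_c$}
\label{sec:phi}

It remains to carry out the computation used in Proposition~\ref{prop:T}. For symmetric matrices, $A\succeq A'$ means that $A-A'$ is positive semidefinite.

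\begin{lemma}
\label{lem:phi}
If $m\ge2$ and $c_0,\dots,c_d\ge1$, then $M^{-1}\bigl(\phi_c+\frac{m^2}{2}\|\cdot\|^2\bigr)\in\cL$.
\end{lemma}

\begin{proof}
By continuity it is enough to work on $(0,1)^d$. Put $P(y):=c_0+\sum_{i=1}^dc_iy_i^m\ge1$ and $q_i:=c_iy_i^m/P\in[0,1]$. Then $0<\phi_c\le y_i^2\le1$ for every $i$. The function $\psi:=\log\phi_c=2\sum_i\log y_i-\log P$ has
\[
\partial_i\psi=\frac{2-mq_i}{y_i},
\qquad
\nabla^2\psi=\frac{\nabla P\,\nabla P^{\top}}{P^2}-\diag\left(\frac{2+m(m-1)q_i}{y_i^2}\right).
\]
Since $m\ge2$, we have $|2-mq_i|\le m$ and $2+m(m-1)q_i\le m^2$. Therefore
\[
|\partial_i\phi_c|=\phi_c\,|\partial_i\psi|\le m,
\qquad
\nabla^2\phi_c=\phi_c\bigl(\nabla\psi\,\nabla\psi^{\top}+\nabla^2\psi\bigr)
\succeq-m^2\diag\bigl(\phi_c/y_i^2\bigr)\succeq-m^2I .
\]
So $\phi_c+\frac{m^2}{2}\|\cdot\|^2$ is convex. Its values lie between $0$ and $1+dm^2/2\le M$, and its partial derivatives are at most $m+m^2\le M$ in absolute value.
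\end{proof}

\section*{Appendix}

The argument below follows classical lines. Bronshtein \cite{Bronshtein} smooths a convex body by passing to a parallel body. We use the analogous operation on functions, the Moreau envelope \cite{Moreau}, and then count on a grid in the manner of \cite{KT}.

\begin{proof}[Proof of Theorem~\ref{thm:bronshtein}]
For $\eta\ge1$ one set suffices, so let $\eta<1$. Put $k:=\lceil\sqrt{(1+d/8)/\eta}\,\rceil$, and let $\Lambda:=(k^{-1}\mathbb Z)^d\cap[-1,2]^d$. For $g\in\cL$ define
\[
h(t):=\min_{z\in Q}\Bigl\{g(z)+\tfrac12\|t-z\|^2\Bigr\},\qquad t\in\RR^d .
\]
We partition $\cL$ according to the integer array $H(t):=\lfloor k^2h(t)\rfloor$, $t\in\Lambda$.

First we count the arrays. The function $h$ is convex, being a partial minimum of a jointly convex function. The function $h-\frac12\|\cdot\|^2$ is concave, being a minimum of affine functions. So the second differences of $k^2h$ along a coordinate line of $\Lambda$ lie in $[0,1]$, and those of $H$ lie in $\{-1,0,1,2\}$. Also $0\le h\le1+d/2$ on $\Lambda$, so each entry of $H$ has at most $(d+2)k^2$ possible values. On each of the $(3k+1)^{d-1}$ grid lines parallel to the first axis, $H$ is determined by its first two entries and its $3k-1$ second differences. The logarithm of the number of arrays is thus at most
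\[
(3k+1)^{d-1}\log\bigl((d+2)^2k^4\,4^{3k-1}\bigr)\le c_d'\,k^d\le c_d\,\eta^{-d/2}
\]
for suitable constants $c_d'$ and $c_d$.

Next we bound the diameters. Let $y\in(0,1)^d$ and put
\[
\hat g(y):=\max_{t\in\Lambda}\bigl\{h(t)-\tfrac12\|t-y\|^2\bigr\}.
\]
Taking $z=y$ in the definition of $h$ shows that $\hat g(y)\le g(y)$. Let $\xi\in[-1,1]^d$ be a subgradient of $g$ at $y$. Bounding $g(z)$ below by $g(y)+\langle\xi,z-y\rangle$ and minimizing over all $z\in\RR^d$ gives
\[
h(t)-\tfrac12\|t-y\|^2\ \ge\ g(y)-\tfrac12\|t-y-\xi\|^2 .
\]
Some $t\in\Lambda$ is within $1/(2k)$ of $y+\xi$ in every coordinate, so $0\le g(y)-\hat g(y)\le d/(8k^2)$. If $g_1$ and $g_2$ have the same array, then $|\hat g_1-\hat g_2|\le k^{-2}$. Hence $|g_1-g_2|\le(1+d/8)k^{-2}\le\eta$ on $(0,1)^d$, and on $Q$ by continuity.
\end{proof}

\section*{Notation Index}

\begin{tabular}{@{}lll@{}}
$\Nb$, $L_p$ & bracketing number; $L_p$ norm & Section~\ref{sec:intro}\\
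$\cC(D,B)$ & convex functions on $D$ bounded by $B$ & Section~\ref{sec:intro}\\
$Q$, $\cL$ & unit cube; normalized Lipschitz convex functions on it & Section~\ref{sec:lip}\\
$\lambda_i$, $W$ & barycentric coordinates; shape of the brackets & Section~\ref{sec:main}\\
$m$, $M$, $w$, $s$, $X$ & ingredients of the transform $T$ in \eqref{eq:T} & Section~\ref{sec:main}\\
$\phi_c$ & main term in the transform of an affine function & Proposition~\ref{prop:T}
\end{tabular}

\end{document}
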